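\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppiv}{p_{\mathrm{piv}}}

\title{The Emergence of Optimal Spanners\\ in Random Simple Temporal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random simple temporal graph is an Erd\H{o}s--R\'enyi graph $G_{n,p}$ whose edges are put in a random order. A spanner is a spanning subgraph in which every vertex reaches every other along an increasing path. Casteigts, Raskin, Renken, and Zamaraev proved that spanners with $2n+o(n)$ edges appear at $p=3\log n/n$, and that optimal spanners, with $2n-4$ edges, exist by $p=(4+o(1))\log n/n$.

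We determine how the error term $o(n)$ finally disappears. As the edges arrive one by one, a single edge takes the size of the smallest spanner from more than $2n+\eps\log n$ to exactly $2n-3$. This happens at
\[np=4\log n-4\log\log n+\log(64\pi^4/9)+o(1).\]
The size then stays at $2n-3$ until an optimal spanner appears, at
\[np=4\log n-4\log\log\log n+\log(4\pi^4/9)+o(1).\]
For both transitions we find the critical window and prove a Gaussian limit law with an explicit variance. The proofs rest on a structure theorem: every spanner with at most $2n+\eps\log n$ edges can route all communication through one edge or one short cycle.
\end{abstract}

\section{Introduction}

In a temporal graph, edges carry time labels and a path must use its edges in chronological order. Reachability is then neither symmetric nor transitive, and the role of a spanning tree is played by a \emph{spanner}: a spanning subgraph in which all vertices still reach each other. Throughout, each edge has one label and all labels are distinct.

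The solution of the gossip problem shows that a spanner on $n\ge4$ vertices has at least $2n-4$ edges~\cite{BS,Bumby}. Spanners of this size are called \emph{optimal}. Some temporally connected graphs have no spanner of linear size~\cite{KKK}, or even of subquadratic size~\cite{AF}. Complete graphs were recently shown to always have one of linear size~\cite{Bal}.

Casteigts, Raskin, Renken, and Zamaraev~\cite{CRRZ} studied spanners in the \emph{random simple temporal graph} (RSTG) $\F_{n,p}$, which is $G_{n,p}$ with independent uniform labels. Their main theorem states that $3\log n/n$ is a sharp threshold for a spanner with $2n+O(n\log\log n/\log n)$ edges. They also proved that $4\log n/n$ is a sharp threshold for a \emph{pivotal} spanner, made of a spanning tree directed into a root and a later spanning tree directed out of it. For optimal spanners they proved the upper bound $np\le4\log n+16(\log n)^{0.8}$, and conjectured that its leading term is correct.

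\subsection{Contributions}

Give the edges of $K_n$ independent uniform labels in $[0,1]$. The edges with label at most $p$ form a copy of $\F_{n,p}$. Let $p_K$ be the first $p$ at which this graph has a spanner with at most $2n+K$ edges. Let $\ppiv$ be the first $p$ at which it has a \emph{pivot edge}, that is, an edge which every vertex can reach and from which every vertex can then be reached.

\subsection*{Overview of the results}

Our first theorem gives the critical window for optimal spanners. We write $\Rightarrow$ for convergence in distribution, $\mathcal N(0,\sigma^2)$ for a centered normal law, and a.a.s.\ for ``with probability tending to $1$''.

\begin{theorem}\label{th:opt}
As $n\to\infty$,
\[
\sqrt{\log\log n}\,\Bigl(np_{-4}-4\log n+4\log\log\log n-\log\frac{4\pi^4}{9}\Bigr)
\Rightarrow\mathcal N\Bigl(0,\frac{48\zeta(3)}{\pi^2}\Bigr).
\]
\end{theorem}

Allowing one more edge changes the second-order term. Allowing up to $\eps\log n$ further edges then changes nothing at all.

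\begin{theorem}\label{th:piv}
There is a constant $\eps>0$ such that a.a.s.\ $p_K=\ppiv$ for all $-3\le K\le\eps\log n$. Moreover,
\[
\sqrt{\log n}\,\Bigl(n\ppiv-4\log n+4\log\log n-\log\frac{64\pi^4}{9}\Bigr)
\Rightarrow\mathcal N\Bigl(0,\frac{96\zeta(3)}{\pi^2}\Bigr).
\]
The same limit law holds for the first $p$ at which a pivotal spanner exists.
\end{theorem}

Table~\ref{tab} summarizes the resulting evolution.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|}
\hline
\textbf{Range} & \textbf{Size of a smallest spanner}\\\hline
$p<\ppiv$ & more than $2n+\eps\log n$, if a spanner exists\\\hline
$\ppiv\le p<p_{-4}$ & $2n-3$\\\hline
$p\ge p_{-4}$ & $2n-4$\\\hline
\end{tabular}
\caption{The smallest spanner, a.a.s.\ for all $p$ simultaneously. The middle range has length $(4+o(1))\log\log n/n$.}\label{tab}
\end{table}

\subsection*{Significance of the results}

The conjecture of~\cite{CRRZ} is the leading term of Theorem~\ref{th:opt}. At that precision, spanners with $2n-4$ and $2n-3$ edges cannot be told apart. Our results separate them, and show that the error term in the main theorem of~\cite{CRRZ} is at least $\eps\log n$ up to the very edge that creates a pivot. It is also asked in~\cite{CRRZ} whether small spanners must be centralized. Theorem~\ref{th:structure} shows that those with at most $2n+\eps\log n$ edges must be.

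\subsection*{Related models and questions}

Later work on RSTGs treats giant components~\cite{Giant}, lengths of increasing paths~\cite{BKL}, and motifs~\cite{AMS}. The comparison of reachable sets with branching processes, which we use throughout, is familiar from~\cite{BKL} and from Janson's work on weighted complete graphs~\cite{Janson}.

Optimal spanners are the minimum schemes of gossip theory. Each contains a $4$-cycle~\cite{Bumby,KS}, but their structure can be intricate~\cite{West}. Labahn~\cite{Labahn} classified them through a central part of the partial order on their edges, called the kernel; see~\cite{CCS} for an account in the language of temporal graphs. We borrow the idea of a kernel, but not the classification, since we must allow a growing number of extra edges. Cutting a scheme in time and counting components is also classical~\cite{Bumby,KS}. Our optimal spanner is the square with two trees used in~\cite{CRRZ}, with a different choice of times.

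\subsection{Overview of the techniques}

For the structure theorem, we show that a spanner with few extra edges and no pivot edge has a kernel of polylogarithmic size. The kernel is either a single cycle or too dense to occur in an RSTG. For an optimal spanner it is therefore a $4$-cycle.

It remains to find the first edge or $4$-cycle that can serve as a center. The vertices that are hardest to collect are those whose first edge comes very late. A center whose incoming tree is $k$ times larger than usual occurs with probability about $e^{-k}$. At time $p=t/n$, such a tree catches all late vertices with probability about $e^{-\pi^2\mu/6}$, where $k\mu=n^2e^{-t}$. The outgoing side is symmetric. With $e^\Lambda$ candidate centers, the optimal choice makes each of the four exponents equal to $\Lambda/4$, which gives $np=4\log n-4\log\Lambda+\log(64\pi^4/9)$.

There are $n^{1+o(1)}$ candidate edges. There are only about $\log^2n$ candidate $4$-cycles, since two of their edges must be near the middle of the time range, while the other two are essentially free. The Gaussian terms come from the fluctuations of the late vertices and of their counterparts under time reversal.

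\subsection{Organization of the document}

Section~\ref{sec:prelim} contains definitions and a sparsity lemma. Section~\ref{sec:structure} proves the structure theorem. Section~\ref{sec:late} studies late vertices, and Section~\ref{sec:windows} proves Theorems~\ref{th:opt} and~\ref{th:piv}. Open questions are in Section~\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We write $L=\log n$ and assume that $n$ is large. The vertex set is $V$, and $|H|$ is the number of edges of $H$. The \emph{cyclomatic number} of a connected graph is its number of edges minus its number of vertices plus one. For digraphs, connectivity and cycles refer to the underlying graph.

\subsection{Temporal graphs}

A vertex $u$ \emph{reaches} $v$ if there is a path from $u$ to $v$, possibly trivial, with increasing labels. If all vertices reach a set $R$, then choosing for each other vertex an edge of latest possible departure gives a forest with $n-|R|$ edges in which they still do. The same holds with time reversed.

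For a temporal graph $H$, let $D(H)$ be the digraph whose nodes are the edges of $H$, with an arc from $e$ to $f$ whenever $f$ is the next edge after $e$ at one of its endpoints. An edge has at most two out-arcs and at most two in-arcs. It has exactly two in-arcs unless it is the first edge of one of its endpoints.

We write $e\preceq f$, and say that $e$ \emph{precedes} $f$ and $f$ \emph{follows} $e$, if $D(H)$ has a directed path from $e$ to $f$, possibly trivial. If $H$ has no isolated vertex, then $u$ reaches $v$ exactly when the first edge of $u$ precedes the last edge of $v$. A \emph{sink edge} follows the first edge of every vertex. A \emph{source edge} precedes the last edge of every vertex. A \emph{pivot edge} is both.

A pivot edge, together with a forest into its endpoints and a forest out of them, forms a spanner with $2n-3$ edges. Conversely, a graph with a pivot edge $e$ has at least $2n-3$ edges, since the edges preceding $e$ and the edges following $e$ form connected spanning subgraphs that share only $e$. A pivot edge of a spanner is a pivot edge of the whole graph. Every pivotal spanner has a pivot edge, namely the last edge of its first tree.

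A \emph{pivot cycle} consists of two incomparable edges $x_1,x_2$, two incomparable edges $y_1,y_2$, and four internally disjoint directed paths in $D(H)$, one from each $x_i$ to each $y_j$. We require that the first edge of every vertex precedes $x_1$ or $x_2$, and that the last edge of every vertex follows $y_1$ or $y_2$. The \emph{length} of the cycle is its number of nodes. A pivot cycle of length $4$ is a $4$-cycle of $H$.

\subsection{Random simple temporal graphs}

Let $\Gamma$ assign to each pair of vertices an independent Poisson process of rate $1/n$. We regard its points as labeled edges, and write $\Gamma_I$ for the points in a time set $I$. Keeping the first point of each pair, if it is at most $T$, gives a temporal graph $G_T$. Up to a monotone change of labels, $(G_T)$ is the process of the introduction, with $p=1-e^{-T/n}$. Only $T\le5L$ will matter. There $np=T-O(L^2/n)$, so we may prove our results for $T$ in place of $np$.

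For a fixed $T$, we may instead keep one point of each nonempty pair by any fixed rule. The labels are still independent and identically distributed, so the result is still a copy of $\F_{n,p}$. Their density on $[0,T]$ is at least $e^{-T/n}/n$.

A \emph{Yule process} is a population in which each individual gives birth at rate $1$. Started from one individual, its size at time $t$ is geometric with mean $e^t$. The set reached from given vertices in $\Gamma$ grows from size $k$ at rate $k(n-k)/n$, so it is dominated by a Yule process. The same holds backwards in time.

We use the following standard facts.
\begin{itemize}
\item If $X$ is a sum of indicators with means $\pi_i$, all decreasing functions of the same independent variables, then $X$ is within total variation distance $(\operatorname{Var}X-\E X+2\sum\pi_i^2)/\E X$ of a Poisson variable with the same mean~\cite{BHJ}.
\item A uniformly random subset of a given size meets several pairwise disjoint sets with probability at most the product of the individual probabilities~\cite{JP}.
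\item Increasing events of independent variables are positively correlated (Harris's inequality~\cite{Harris}).
\item For a Poisson process of intensity $\nu$, the $j$-th cumulant of $\sum_yf(y)$ is $\int f^j\,d\nu$. The expected sum, over tuples of distinct points, of a nonnegative function of the tuple and the process can be computed by integrating over the tuple and adding it to an independent copy of the process (Mecke's formula). See~\cite{LP}.
\end{itemize}

\subsection{Local sparsity}

A \emph{pattern} is a connected subdigraph of $D(H)$, for some $H\subseteq\Gamma_{[0,5L]}$ with at most one point per pair. It is \emph{covered} by $r$ directed paths if each of its nodes lies on one of them.

\begin{lemma}\label{lem:sparse}
There are constants $C_0,\eps>0$ such that a.a.s.:
\begin{enumerate}[(i)]
\item every directed path in a pattern has at most $C_0L$ nodes;
\item every pattern with $s\le n^{1/4}$ nodes has cyclomatic number at most $6+C_0s\log L/L$;
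\item no pattern with at most $2\eps L$ nodes and cyclomatic number at least $2$ is covered by eight directed paths.
\end{enumerate}
Moreover, the expected number of patterns with at most $2\eps L$ nodes and cyclomatic number $1$ that are covered by four directed paths is at most $n^{1/3}$.
\end{lemma}

\begin{proof}
Consider patterns with $s$ nodes and cyclomatic number $g$. Each node has two ends, and each arc identifies an end of one node with an end of another. The \emph{shape} of a pattern records only this information. Degrees are bounded, so a spanning tree can be described in $e^{O(s)}$ ways. Hence there are at most $e^{O(s)}(4s^2)^g$ shapes.

The $s-1+g$ arcs form disjoint paths on the $2s$ ends, leaving $s+1-g$ classes of ends. A shape can therefore be placed on $V$ in at most $n^{s+1-g}$ ways. Each placement has at most $(5L/n)^s$ realizations in expectation. The expected number of patterns is thus at most
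\begin{equation}\label{eq:count}
n\,(CL)^s\,(4s^2/n)^g
\end{equation}
for an absolute constant $C$. If the shape is covered by $r$ directed paths, partition its nodes into chains of sizes $s_1,\dots,s_r$. Labels increase along each chain, so we gain a factor $1/\prod s_i!\le r^s/s!$.

For (i), take $g=0$, $r=1$, and $s=\lfloor C_0L\rfloor$ with $C_0$ large. For (ii), bound \eqref{eq:count} by $n(CL)^sn^{-g/3}$. This is at most $n^{-g/6}$ when $g>6+6s\log(CL)/L$, and the sum over these $g$ and $s\le n^{1/4}$ is $o(1)$. Finally, choose $\eps\in(0,1)$ so small that $\sum_{s\le2\eps L}(8CL)^s/s!\le n^{1/4}$. Summing over $g\ge2$ gives (iii), and taking $g=1$ gives the last statement.
\end{proof}

This value of $\eps$ is fixed from now on.

\section{The structure of small spanners}\label{sec:structure}

\begin{theorem}\label{th:structure}
A.a.s., every spanner $H$ of $G_{5L}$ with $|H|\le2n+\eps L$ has a pivot edge, or a pivot cycle of length at most $|H|-2n+8$.
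\end{theorem}

The proof is deterministic. We assume (i)--(iii) of Lemma~\ref{lem:sparse} and fix such a spanner $H$.

\subsection{Cutting a spanner in time}

The first lemma is a weak form of the partial gossiping bound of Chang and Tsay~\cite{CT}. We include a proof.

\begin{lemma}\label{lem:partial}
A temporal graph whose underlying graph is connected, with $\nu$ vertices and cyclomatic number $g$, has a vertex that is reached by at most $1+g+\log_2\nu$ vertices. It also has a vertex that reaches at most this many.
\end{lemma}

\begin{proof}
We use induction on the number of edges; the case $\nu=1$ is trivial. Delete the earliest edge $xy$. For any $z$, only $x$ and $y$ can cease to reach $z$, and if one of them does, then the other still reaches $z$. So the number of vertices reaching $z$ drops by at most one. If the graph stays connected, then $g$ drops by one. Otherwise, apply the induction hypothesis to a component with at most $\nu/2$ vertices. The second statement follows by time reversal.
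\end{proof}

Split $H$ at some time into earlier edges $H^-$ and later edges $H^+$. An edge of $H^-$ is \emph{terminal} if it has no out-arc into $H^-$, and \emph{branching} if it has two. An edge of $H^+$ is \emph{initial} if it has no in-arc from $H^+$, and \emph{merging} if it has two.

\begin{lemma}\label{lem:cut}
The split can be chosen so that there are $O(L)$ edges of each of these four types.
\end{lemma}

\begin{proof}
Let $k^\pm$ be the number of components of $(V,H^\pm)$. As the cut moves forward by one edge, $k^--k^+$ decreases by at most $2$. It goes from $n-1$ to $1-n$, so we can choose $|k^--k^+|\le1$. The cyclomatic numbers of all $k^-+k^+$ components add up to
\begin{equation}\label{eq:cyc}
|H|-2n+k^-+k^+\le\eps L+k^-+k^+.
\end{equation}
One component, say of $H^-$, therefore has cyclomatic number at most $\eps L+1$. By Lemma~\ref{lem:partial}, some vertex reaches only $O(L)$ vertices in $H^-$. It reaches all vertices in $H$, so these $O(L)$ vertices meet every component of $H^+$. Hence $k^\pm=O(L)$. By \eqref{eq:cyc}, all components have cyclomatic number $O(L)$ and $|H^\pm|\le n+O(L)$. These conclusions are symmetric under time reversal, so it suffices to count terminal and branching edges.

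By Lemma~\ref{lem:partial}, some vertex is reached in $H^+$ by a set $R$ of only $O(L)$ vertices. Every vertex must then reach $R$ in $H^-$. Mark the last $H^-$-edge of each vertex of $R$ that has one. The edges preceding a marked edge connect every vertex to $R$, so there are at least $n-|R|$ of them. Thus only $O(L)$ edges of $H^-$ precede no marked edge. A terminal edge that precedes a marked edge is itself marked, so there are $O(L)$ terminal edges.

Counting at vertices, the number of arcs within $H^-$ is at most $2|H^-|-n+k^-$. It also equals $|H^-|$, minus the number of terminal edges, plus the number of branching edges. Hence there are $O(L)$ branching edges.
\end{proof}

Fix this split.

\begin{lemma}\label{lem:small}
Only $L^{O(1)}$ edges $e\in H^-$ satisfy $e\not\preceq y$ for some sink edge $y$. Only $L^{O(1)}$ edges $e\in H^+$ satisfy $x\not\preceq e$ for some source edge $x$.
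\end{lemma}

\begin{proof}
By symmetry we prove the first statement. A directed path in $H^-$ is determined by its first arc until it meets a branching edge, and it has $O(L)$ nodes. So $O(L^2)$ edges of $H^-$ follow a branching edge, and any given edge is followed by only $O(L)$ other edges of $H^-$ besides these. Likewise, the set $C^+$ of edges of $H^+$ that precede a merging edge has size $O(L^2)$.

Let $U$ be the set of edges of $H^-$ that follow a branching edge, a terminal edge, or an edge with an arc into $C^+$. Then $|U|=O(L^3)$. Every edge of $H^-\setminus U$ has exactly one out-arc into $H^-$, and all edges preceding it are also outside $U$.

Let $y$ be a sink edge, and let $e\in H^-\setminus U$ satisfy $e\not\preceq y$. Follow the unique out-arcs in $H^-$ from $e$, and let $z$ be the last edge met before entering $U$. The edges preceding $z$ form a tree directed towards $z$. Those that do not precede $y$ form a subtree $N$, which contains the path from $e$ to $z$. We show that $|N|=O(\log L)$.

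Since $y$ is a sink edge, no edge of $N$ is the first edge of a vertex. So each has two in-arcs, and exactly $|N|+1\ge2$ edges $f\notin N$ have an arc into $N$. Each such $f$ precedes $y$, but not through its arc into $N$. Its other out-arc, if it has one, goes to $H^+\setminus C^+$. At least one $f$ differs from $y$, so $y\in H^+$. Consequently, every $f$ has an arc to an edge of $H^+\setminus C^+$ that precedes $y$.

No path from such an edge to $y$ contains a merging edge. All these edges therefore lie on a single directed path $P$ ending at $y$. As $P$ has $O(L)$ in-arcs, $|N|=O(L)$. Now $N$, the edges $f$, and $P$ form a pattern with $O(L)$ nodes, consisting of two trees joined by $|N|+1$ arcs. Its cyclomatic number is $|N|$, so Lemma~\ref{lem:sparse}(ii) gives $|N|=O(\log L)$.

Thus $e$ has a directed path of length $O(\log L)$ to $U$. In-degrees are at most $2$, so there are at most $|U|\,2^{O(\log L)}=L^{O(1)}$ such edges.
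\end{proof}

\subsection{The kernel}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Suppose that $H$ has no pivot edge. Let $F^-$ be the set of source edges, and let $F^+$ be the set of edges that follow all source edges. All first edges are in $F^-$ and all last edges are in $F^+$. Hence $F^-$ is exactly the set of edges preceding all of $F^+$. Every edge of $F^+$ is a sink edge, so $F^-\cap F^+=\emptyset$. Let $M$ be the set of remaining edges. Lemma~\ref{lem:small} gives $|M|=L^{O(1)}$.

Let $X$ be the set of maximal elements of $F^-$, and let $Y$ be the set of minimal elements of $F^+$. Both have at least two elements, since a unique one would lie in $F^-\cap F^+$. The latest edge of each component of $(V,F^-)$ belongs to $X$, so $|F^-|\ge n-|X|$. Similarly $|F^+|\ge n-|Y|$. Therefore
\begin{equation}\label{eq:M}
|M|\le|H|-2n+|X|+|Y|.
\end{equation}

Let $Q\subseteq X\cup M\cup Y$ be the pattern induced by the edges that follow an element of $X$ and precede an element of $Y$. An edge $x\in X$ precedes all of $Y$, whereas no edge strictly following it does. Hence:
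\begin{quote}
$(*)$ each $x\in X$ has two out-arcs, and each of them leads to an element of $Y$ to which the other does not lead.
\end{quote}
A tree directed from $x$ to all of $Y$ has $|Y|$ leaves, so at least $|Y|-2$ edges of $Q\cap M$ have two out-arcs in $Q$. This has two consequences. First, $|Y|\le|M|+2$. Second, $Q$ has at least $2|X|+|Q\cap M|+|Y|-2$ arcs, so its cyclomatic number is at least $|X|-1$. The same statements hold with $X$ and $Y$ exchanged.

Put $k=\max\{|X|,|Y|\}$. We have shown that $|Q|=L^{O(1)}$ and that $Q$ has cyclomatic number at least $k-1$. By \eqref{eq:M}, $|Q|\le\eps L+4k$. Lemma~\ref{lem:sparse}(ii) now gives $k=O(\log L)$, so $|Q|\le2\eps L$.

Let $x,x'\in X$ be distinct, and take the two elements $y,y'\in Y$ given by $(*)$ for $x$. Choose directed paths from each of $x,x'$ to each of $y,y'$. Their union contains no other element of $X$. It contains a cycle through $x$, because the two paths from $x$ begin with different arcs and the paths from $x'$ avoid $x$. If $X$ had three elements $x_1,x_2,x_3$, we could apply this to $(x_1,x_2)$ and to $(x_3,x_2)$. The eight paths would form a pattern with one cycle avoiding $x_3$ and another through $x_3$, contrary to Lemma~\ref{lem:sparse}(iii). So $|X|=2$, and by symmetry $|Y|=2$.

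Choose a directed path from each element of $X$ to each element of $Y$. Their interior nodes lie in $M$. A node interior to two of the paths would precede both elements of $Y$ or follow both elements of $X$, and so would not lie in $M$. The paths thus form a pivot cycle. By \eqref{eq:M}, its length is at most $4+|M|\le|H|-2n+8$.
\end{proof}

\section{Late vertices}\label{sec:late}

From now on $\Lambda$ denotes either $L$ or $2\log L$. The first choice will serve for pivot edges and the second for optimal spanners. Put
\[
\zeta_2=\frac{\pi^2}6,\qquad w=\frac\Lambda4,\qquad m=\frac{\Lambda}{4\zeta_2},\qquad \varphi(y)=-\log(1-e^{-y}).
\]
The function $\varphi$ is decreasing, and $\varphi(y)\le\log(1+1/y)$. Moreover, $\int_0^\infty\varphi=\zeta_2$ and $\int_0^\infty\varphi^2=2\zeta(3)$.

Let $s_0=L-3\log L$ and $s_1=s_0+L/3$. A vertex is \emph{late} if it is isolated in $\Gamma_{[0,s_0]}$. Let $A$ be the set of late vertices, and let $R_u(t)$ be the set reached from $u$ in $\Gamma_{[0,t]}$. Define
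\[
\xi_u=ne^{-s_1}|R_u(s_1)|,\qquad
\Psi(\mu)=\sum_{u\in A}\varphi(\xi_u/\mu),\qquad
Z=\frac{\Psi(m)-w}{\sqrt\Lambda}.
\]
The function $\Psi$ is nondecreasing and is determined by $\Gamma_{[0,s_1]}$.

\subsection{Poisson approximation}

\begin{lemma}\label{lem:poisson}
There is a coupling with a Poisson process $\Pi$ on $(0,\infty)$ of intensity $e^{-y/L^3}dy$ such that the following hold with probability $1-O(1/L)$.
\begin{enumerate}[(i)]
\item We have $5\le|A|\le2L^3$. The sets $R_u(s_1)$, $u\in A$, are disjoint and have total size at most $n^{0.4}$.
\item The points of $\Pi$ can be listed as $(\tilde\xi_u)_{u\in A}$, with $\tilde\xi_u\ge1/L$ and $|\xi_u/\tilde\xi_u-1|\le n^{-1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each vertex is late with probability $e^{-s_0(n-1)/n}$, so $\E|A|=L^3+O(L^4/n)$. A direct calculation gives $\operatorname{Var}|A|-\E|A|=O(L^7/n)$. Hence $|A|$ is within total variation distance $L^{O(1)}/n$ of a Poisson variable with mean $L^3$.

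At time $s_0$, start an independent Yule process from each late vertex, and give each newborn an independent uniform name in $V$. These processes can be coupled to agree with the sets $R_u(\cdot)$ until a name is repeated. Their total size at time $s_1$ has mean $O(L^3n^{1/3})$, so it is at most $n^{0.4}$ with probability $1-O(1/L)$. A name is repeated among the first $n^{0.4}$ individuals with probability at most $n^{-0.2}$. This proves (i).

With $\rho=n^{-1/3}$, the sizes of the Yule processes at time $s_1$ can be written as $\lceil-E_u/\log(1-\rho)\rceil$, where the $E_u$ are independent standard exponential variables. Put $\tilde\xi_u=L^3E_u$. A Poisson number of such points, with mean $L^3$, forms the process $\Pi$. It has no point below $1/L$ with probability $1-O(1/L)$. Since $ne^{-s_1}=L^3\rho$, we have $\xi_u=\tilde\xi_u(1+O(\rho))+O(L^3\rho)$, and (ii) follows.
\end{proof}

Let $\tilde\Psi(\mu)=\sum_{y\in\Pi}\varphi(y/\mu)$. For $\mu=\Theta(\Lambda)$, the cumulant formula gives
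\begin{equation}\label{eq:moments}
\E\tilde\Psi(\mu)=\zeta_2\mu+O(1),\qquad\operatorname{Var}\tilde\Psi(\mu)=O(\Lambda).
\end{equation}

\begin{lemma}\label{lem:psi}
We have $Z\Rightarrow\mathcal N(0,\zeta(3)/(2\zeta_2))$. For every fixed $C$, a.a.s.\ $\min_{u\in A}\xi_u\ge1/\Lambda$ and
\[
\bigl|\Psi(\mu)-\zeta_2\mu-Z\sqrt\Lambda\bigr|\le\Lambda^{-0.4}|\mu-m|+1
\qquad\text{for all }\mu\in[\Lambda/C,C\Lambda].
\]
\end{lemma}

\begin{proof}
The process $\Pi$ has a point below $2/\Lambda$ with probability at most $2/\Lambda$, which gives the bound on $\min\xi_u$. The $j$-th cumulant of $\tilde\Psi(m)$ is $(1+o(1))m\int\varphi^j$. With \eqref{eq:moments}, this shows that $(\tilde\Psi(m)-w)/\sqrt\Lambda$ has the stated normal limit.

Let $\varphi_1(y)=y/(e^y-1)$ and $\varphi_2=\frac{d}{dy}(y\varphi_1)$, so that $\int\varphi_1=\zeta_2$ and $\int\varphi_2=0$. The function $\Delta(\mu)=\tilde\Psi(\mu)-\zeta_2\mu$ has derivatives
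\[
\Delta'(\mu)=\frac1\mu\sum_{y\in\Pi}\varphi_1(y/\mu)-\zeta_2,\qquad
\Delta''(\mu)=-\frac1{\mu^2}\sum_{y\in\Pi}\varphi_2(y/\mu).
\]
For $\mu=\Theta(\Lambda)$, the sum involving $\varphi_i$ has mean $\mu\int\varphi_i+O(1)$ and variance $O(\Lambda)$. Thus $\E|\Delta'(m)|=O(\Lambda^{-1/2})$ and $\E|\Delta''(\mu)|=O(\Lambda^{-3/2})$. Integrating $\Delta''$ and using Markov's inequality, we get that a.a.s.\ $|\Delta'|\le\Lambda^{-0.4}$ throughout $[\Lambda/(2C),2C\Lambda]$, where we may assume $C\ge10$.

Finally, by Lemma~\ref{lem:poisson}(ii), $\Psi(\mu)$ lies between the two values $\tilde\Psi(\mu/(1\pm n^{-1/4}))$. So $|\Psi-\tilde\Psi|\le1/2$ on $[\Lambda/C,C\Lambda]$, and the remaining claims follow.
\end{proof}

\subsection{The cost of collecting all vertices}

Let $\theta(t)=n^2e^{-t}$. Let $q(t)$ be the maximum, over sets $S$ of at most four vertices, of the conditional probability given $\Gamma_{[0,s_1]}$ that every late vertex reaches $S$ in $\Gamma_{[0,t]}$. This is nondecreasing in $t$. By Lemma~\ref{lem:poisson}(i), a.a.s.\ $q(s_1)=0$.

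\begin{lemma}\label{lem:q}
A.a.s., for all $t$ with $1\le\theta(t)\le100\Lambda^2$,
\[
q(t)\le e^{-9\Lambda}+\Lambda^{O(1)}\max_{1\le k\le10\Lambda+1}
\exp\Bigl(-k-\Psi\bigl((1-n^{-1/4})\theta(t)/k\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
Fix $S$, and let $B$ be the set of vertices that reach $S$ in $\Gamma_{[s_1,t]}$. It is independent of $\Gamma_{[0,s_1]}$, and it must meet every $R_u(s_1)$ with $u\in A$. Let $W=|B|e^{-(t-s_1)}$. By comparison with a Yule process, $W$ is dominated by $4$ plus a sum of four standard exponential variables. So $\Pp(W>k-1)=O(k^3e^{-k})$, and $\Pp(W>10\Lambda)\le e^{-9\Lambda}$.

Condition on a value of $|B|$ with $k-1<W\le k\le10\Lambda+1$. Then $|B|\le n^{0.7}$, and $B\setminus S$ is a uniformly random subset of $V\setminus S$ of its size. A set $R_u(s_1)$ that avoids $S$ and has size $r\le n^{0.4}$ is missed with probability at least
\[
\Bigl(1-\frac{|B|}{n-4-r}\Bigr)^r\ge\exp\Bigl(-(1+n^{-1/4})\frac{r|B|}n\Bigr)\ge e^{-\xi_u/\mu},
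\qquad\mu=\frac{(1-n^{-1/4})\theta(t)}k.
\]
These sets are disjoint, so all of them are met with probability at most $\exp(-\sum\varphi(\xi_u/\mu))$. The sum omits at most four terms of $\Psi(\mu)$, and each is at most $\log(1+\mu\Lambda)=O(\log\Lambda)$. Summing over $k$ completes the proof.
\end{proof}

For the opposite bound we must account for all vertices, not only the late ones. We do so by comparing expectations.

\begin{lemma}\label{lem:all}
Let $G$ keep one point of each nonempty pair of $\Gamma_{[0,T]}$ by a fixed rule, where $T\le5L$. Let $s\le T$ and $\beta\ge L^3$ be such that $\theta(s)\le L^5$ and $\mu:=\theta(s)/\beta=\Theta(\Lambda)$. Fix a set $S$ of at most three vertices. For $u\notin S$, let $R^S_u$ be the set reached from $u$ in $G-S$ by time $s$. Then a.a.s.
\begin{equation}\label{eq:harmless}
\min_{u\notin S}|R_u^S|\ge\frac n{L^6}
\qquad\text{and}\qquad
Y_S:=\sum_{u\notin S}\varphi\bigl(\beta|R^S_u|/n\bigr)\le\Psi(\mu)+\Lambda^{1/5}.
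\end{equation}
\end{lemma}

\begin{proof}
Let $n'=n-|S|$, and explore the set reached from $u$ in order of time. All we know about a pair leaving the current set is that it has had no label since its inner endpoint was reached. So the set grows from size $i$ at rate at least $\lambda_i=e^{-5L/n}\,i(n'-i)/n$. Let $E_i$ be independent standard exponential variables. Conditioning on $E_2,\dots,E_k$ gives, for $k\le n/L$,
\[
\Pp(|R_u^S|\le k)\le\Pp\Bigl(\sum_{i=1}^k\frac{E_i}{\lambda_i}>s\Bigr)
\le e^{-\lambda_1s}\prod_{i=2}^k\frac{\lambda_i}{\lambda_i-\lambda_1}
=e^{-\lambda_1s}\,\frac{k(n'-2)}{n'-1-k}.
\]
Hence, for $x\le1/L$, the expected number of $u$ with $|R^S_u|\le xn$ is at most $(1+O(1/L))\theta(s)x$. Taking $x=L^{-6}$ proves the first claim. Integration by parts gives
\begin{equation}\label{eq:EY}
\E Y_S\le(1+O(1/L))\,\theta(s)\int_0^\infty\varphi(\beta x)\,dx+n\varphi(\beta/L)=\zeta_2\mu+O(1).
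\end{equation}

Let $\mathcal E$ be the event that the conclusions of Lemma~\ref{lem:poisson} hold, that $A\cap S=\emptyset$, and that
\[|R_u(s)|\le(1+1/L)e^{s-s_1}|R_u(s_1)|\qquad\text{for all }u\in A.\]
Given $|R_u(s_1)|=k$, Yule domination and Chebyshev's inequality show that the last condition fails for $u$ with probability at most $L^2/k$. Lemma~\ref{lem:poisson}(ii) implies $k\ge n^{1/4}$. Thus $\Pp(\mathcal E^c)=O(1/L)$.

Put $\mu^-=(1-2/L)\mu$. On $\mathcal E$, each $u\in A$ satisfies
\[\beta|R^S_u|/n\le(1+1/L)\xi_u/\mu\le\tilde\xi_u/\mu^-.\]
So $\tilde\Psi(\mu^-)$ is at most both $Y_S$ and $\Psi(\mu)$. By \eqref{eq:moments} and Cauchy--Schwarz, $\E[\tilde\Psi(\mu^-)\mathbf 1_{\mathcal E^c}]=O(\Lambda/L+\sqrt{\Lambda/L})=O(1)$. Together with \eqref{eq:moments} and \eqref{eq:EY}, this shows that the nonnegative variable $(Y_S-\tilde\Psi(\mu^-))\mathbf 1_{\mathcal E}$ has mean $O(1)$. Markov's inequality gives the second claim.
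\end{proof}

\section{Critical windows for small spanners}\label{sec:windows}

Fix $\alpha\in\mathbb R$ and put
\begin{equation}\label{eq:T}
T=T(\alpha)=4L-2\log(wm)+\frac\alpha{\sqrt\Lambda}
=4L-4\log\Lambda+\log\frac{64\pi^4}9+\frac\alpha{\sqrt\Lambda}.
\end{equation}
Reflect time by $t\mapsto T-t$, and use primes for the resulting objects $\Psi',Z',q',Y'_S$. Since $2s_1<T$, the variables $Z$ and $Z'$ are independent. Lemma~\ref{lem:psi} gives
\begin{equation}\label{eq:clt}
4(Z+Z')\Rightarrow\mathcal N\bigl(0,96\zeta(3)/\pi^2\bigr).
\end{equation}
We show that the existence of a small spanner is decided by whether $4(Z+Z')$ is below or above $\alpha$.

\subsection{Lower bounds}

\begin{lemma}\label{lem:product}
A.a.s.\ the following holds for all $t\le t'$. If $\max\{\theta(t),\theta(T-t')\}\ge100\Lambda^2$, then $q(t)q'(T-t')\le e^{-8\Lambda}$. In all cases,
\[
q(t)q'(T-t')\le e^{-8\Lambda}+\exp\Bigl(-\Lambda-(Z+Z'-\alpha/4)\sqrt\Lambda+O(\Lambda^{1/5})\Bigr).
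\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:psi}, a.a.s.\ $\Psi(9\Lambda),\Psi'(9\Lambda)\ge9\Lambda$. Lemma~\ref{lem:q} then gives $q(t)\le e^{-8\Lambda}$ when $\theta(t)=100\Lambda^2$. The first statement follows by monotonicity and symmetry.

Now suppose that $\theta(t)$ and $\theta(T-t')$ are both below $100\Lambda^2$. Their product is at least $n^4e^{-T}=(wm)^2e^{-\alpha/\sqrt\Lambda}$, so both exceed $1$. By Lemma~\ref{lem:q}, it suffices to bound
\[
\Sigma=k+k'+\Psi(\mu)+\Psi'(\mu')
\]
from below, given that $k,k'\le10\Lambda+1$ and $kk'\mu\mu'\ge(1-2n^{-1/4})(wm)^2e^{-\alpha/\sqrt\Lambda}$.

If $\mu$ or $\mu'$ is at least $9\Lambda$, then $\Sigma\ge9\Lambda$ and we are done. Otherwise all four variables are at most $11\Lambda$, and hence all are $\Theta(\Lambda)$. On any bounded subset of $(0,\infty)$ we have $y\ge1+\log y+c(y-1)^2$ for some $c>0$. Apply this to $k/w$, $k'/w$, $\mu/m$, and $\mu'/m$. Since $\zeta_2m=w=\Lambda/4$, we obtain
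\[
k+k'+\zeta_2\mu+\zeta_2\mu'\ge\Lambda-\frac{\alpha\sqrt\Lambda}4-o(1)+c'\,\frac{(\mu-m)^2+(\mu'-m)^2}\Lambda
\]
with a constant $c'>0$. For every $d\ge0$ we have $c'd^2/\Lambda-\Lambda^{-0.4}d\ge-O(\Lambda^{1/5})$. Lemma~\ref{lem:psi} therefore yields $\Sigma\ge\Lambda+(Z+Z'-\alpha/4)\sqrt\Lambda-O(\Lambda^{1/5})$.
\end{proof}

\begin{lemma}\label{lem:lower}
Fix $\delta>0$. The following statements hold a.a.s.
\begin{enumerate}[(i)]
\item For $\Lambda=L$: if $4(Z+Z')\ge\alpha+\delta$, then $G_T$ has no pivot edge.
\item For $\Lambda=L$: no spanner of $G_T$ has a pivot cycle of length at most $2\eps L$.
\item For $\Lambda=2\log L$: if $4(Z+Z')\ge\alpha+\delta$, then $G_T$ has no optimal spanner.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{center} is either one point of $\Gamma_{[0,T]}$, or a pattern in $\Gamma_{[0,T]}$ formed by four internally disjoint paths from $x_1,x_2$ to $y_1,y_2$. For a point, let $S=S'$ be its endpoints and let $t=t'$ be its label. For a cycle, let $S$ be the endpoints of $x_1,x_2$ and $t$ their larger label, and let $S'$ be the endpoints of $y_1,y_2$ and $t'$ their smaller label. In both cases $t\le t'$.

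A center \emph{works} if, after its own points are deleted from $\Gamma$, every vertex reaches $S$ within $[0,t]$ and is reached from $S'$ within $[t',T]$. Pivot edges work. So do pivot cycles of spanners: as $x_1,x_2$ are incomparable, no edge of the cycle strictly precedes either of them, and similarly for $y_1,y_2$.

Condition on the outer blocks $\Gamma_{[0,s_1]}$ and $\Gamma_{[T-s_1,T]}$. A.a.s.\ $q(s_1)=q'(s_1)=0$, so only centers with $s_1<t\le t'<T-s_1$ can work. Apply Mecke's formula to the points of the center that lie between the outer blocks. Once these are deleted, the intervals $(s_1,t)$ and $(t',T-s_1)$ carry independent fresh Poisson processes. Hence, for any class $\mathcal C$ of centers specified by shapes and labels, the conditional expected number of working centers in $\mathcal C$ is at most
\begin{equation}\label{eq:mecke}
\E\bigl[\,|\mathcal C|\bigm|\text{outer blocks}\bigr]\cdot\sup_{\mathcal C}q(t)q'(T-t').
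\end{equation}
By Markov's inequality, the first factor is a.a.s.\ at most $\Lambda\,\E|\mathcal C|$. It suffices to show that \eqref{eq:mecke} is $o(1)$ in each case.

For (i), we have $\E|\mathcal C|=O(nL)=O(\Lambda e^\Lambda)$. By Lemma~\ref{lem:product}, the supremum is at most $\exp(-\Lambda-\delta\sqrt\Lambda/5)$.

For (ii), Lemma~\ref{lem:sparse} gives $\E|\mathcal C|\le n^{1/3}$. Since $Z+Z'$ is bounded in probability, the supremum is a.a.s.\ at most $n^{-1/2}$.

For (iii), an optimal spanner has no pivot edge, so by Theorem~\ref{th:structure} it has a pivot cycle of length $4$. The expected number of centers of this shape is $O(L^4)=O(e^{2\Lambda})$. Those with $\max\{\theta(t),\theta(T-t')\}\ge100\Lambda^2$ are handled by the bound $e^{-8\Lambda}$. For the others,
\[
2L-\log(100\Lambda^2)\le t\le t'\le T-2L+\log(100\Lambda^2).
\]
By \eqref{eq:T}, this confines two of the four labels to an interval of length $O(1)$. The expected number of these centers is thus $O(L^2)=O(e^\Lambda)$, and we conclude as in (i).
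\end{proof}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Fix $\delta>0$. There is a coupling of $\Gamma$ with a copy $G$ of $\F_{n,p}$, $p=1-e^{-T/n}$, such that a.a.s.\ the following holds. If $4(Z+Z')\le\alpha-\delta$, then $G$ has a pivotal spanner when $\Lambda=L$, and an optimal spanner when $\Lambda=2\log L$.
\end{lemma}

\begin{proof}
Set
\[
t=T/2,\quad\eta=1/\Lambda,\quad s=t-\eta-3\log L,\quad J=[s,t-\eta],\quad J'=[t+\eta,T-s].
\]
Form $G$ by keeping, for each pair, its earliest point in $[0,T]\setminus(J\cup J')$ if there is one, and otherwise its earliest point in $J\cup J'$, if any. The part of $G$ outside $J\cup J'$ is then independent of $\Gamma_{J\cup J'}$.

Let $\ell=\lceil wL^3\rceil$ and $\beta=(1-1/L)^2\ell$. The hypotheses of Lemma~\ref{lem:all} hold, with
\[
\mu=\theta(s)/\beta=m\Bigl(1-\frac\alpha{2\sqrt\Lambda}+O(1/\Lambda)\Bigr).
\]
Call $S$ \emph{harmless} if \eqref{eq:harmless} holds for $S$ in both directions of time. By Lemma~\ref{lem:psi}, a.a.s.\ the inequality $4(Z+Z')\le\alpha-\delta$ implies that every harmless $S$ satisfies
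\begin{equation}\label{eq:budget}
Y_S+Y'_S\le2w+(Z+Z'-\alpha/4)\sqrt\Lambda+O(\Lambda^{1/5})\le\frac\Lambda2-\frac{\delta\sqrt\Lambda}5.
\end{equation}

\emph{Step 1: candidates.} Using only $\Gamma$ outside $J\cup J'$, we find $N=e^\Lambda\Lambda^{-O(1)}$ vertex-disjoint pairs $(a,S)$, where $a\notin S$ is a vertex and $S$ is harmless. If $\Lambda=L$, take any $N=\lfloor n/L^{12}\rfloor$ vertices and $S=\emptyset$, which is a.a.s.\ harmless.

If $\Lambda=2\log L$, a \emph{square} consists of distinct vertices $a,b,c,d$ and four points
\[
cd\text{ in }[0,s),\quad ab\text{ in }(t-\eta,t),\quad ac\text{ in }(t,t+\eta),\quad bd\text{ in }(T-s,T].
\]
Put $S=\{b,c,d\}$. The expected number of squares is $(1+o(1))s^2\eta^2=(4+o(1))L^2/\Lambda^2$. Two distinct squares with a common vertex have more points than vertices in total. So does a square with an extra point on one of its pairs. The expected number of such configurations is $L^{O(1)}/n$. Thus a.a.s.\ the squares are disjoint and belong to $G$. By Chebyshev's inequality, there are a.a.s.\ at least $3L^2/\Lambda^2$ of them.

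Adding the four points of a square to $\Gamma$ does not change $G-S$. Nor does it change $\Psi$ or $\Psi'$, unless $S$ meets one of the sets $R_u(s_1)$, $u\in A$, or one of their time-reversed analogs. For a fixed $S$, this has probability $o(1)$ by symmetry and Lemma~\ref{lem:poisson}(i). Mecke's formula and Lemma~\ref{lem:all} now show that the expected number of squares whose set $S$ is not harmless is $o(L^2/\Lambda^2)$. So we can a.a.s.\ take $N=\lfloor L^2/\Lambda^2\rfloor$.

\emph{Step 2: trials.} Condition on $\Gamma$ outside $J\cup J'$. We may assume that the candidates exist, that \eqref{eq:budget} holds, and that the revealed graph has maximum degree $O(L)$. We try the candidates $(a,S)$ in turn. Let $V_0$ be the set of vertices that belong to no candidate and to no tree of an earlier trial.

Explore backwards in time through $\Gamma_J$ to grow a tree of vertices of $V_0$ that reach $a$. Stop when it has $\ell$ vertices besides $a$, or when $J$ is exhausted. Then explore $\Gamma_{J'}$ forwards in the same way, growing a tree of up to $\ell$ further vertices of $V_0$ that are reached from $a$. The trial \emph{succeeds} if:
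\begin{enumerate}[(a)]
\item both trees acquire $\ell$ vertices;
\item the first tree meets every set $R_u^S$, and the second meets every time-reversed set $(R^S_u)'$;
\item no pair used as a tree edge has another point in $[0,T]$.
\end{enumerate}
A trial examines only pairs with an endpoint in its own trees. The pairs within $V_0\cup\{a\}$ are therefore unexamined in $J\cup J'$ when it begins. Also, $|V\setminus V_0|\le N(2\ell+4)\le n/L^8$. We bound the probability of success, conditionally on all earlier trials.

A tree with $k$ vertices grows at rate at least $k(1-L^{-7})$, for a time $3\log L$. By the geometric law of the Yule process, (a) has probability at least
\[
\bigl(1-L^{-3(1-L^{-7})}\bigr)^{2\ell}=e^{-2w-o(1)}.
\]

Condition on (a), and on the times and shapes of the trees. By symmetry, their $2\ell$ new vertices form a uniform sample without replacement from $V_0$. A given tree edge has another point outside $J\cup J'$ with probability $O(L/n)$, by the degree bound. It has another point inside $J\cup J'$ with probability $O(L/n)$ as well. So (c) fails with probability $L^{O(1)}/n$. At a further cost of $O(\ell^2/n)$, we may treat the $2\ell$ vertices as independent uniform elements of $V_0$.

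Replace the $\ell$ vertices of the first tree by a Poisson number of samples with mean $(1-1/L)\ell$. This number exceeds $\ell$ with probability at most $e^{-\ell/(2L^2)}\le e^{-\Lambda L/8}$. Since $S$ is harmless, $|R^S_u\cap V_0|\ge(1-1/L)|R^S_u|$. The Poisson sample thus meets $R_u^S$ with probability at least $1-e^{-\beta|R^S_u|/n}$. It contains different vertices independently, so by Harris's inequality it meets all these sets with probability at least $e^{-Y_S}$. The second tree is treated in the same way. Given (a), conditions (b) and (c) therefore hold with probability at least
\[
e^{-Y_S-Y'_S}-2e^{-\Lambda L/8}-L^{O(1)}/n.
\]
By \eqref{eq:budget}, the first term is at least $e^{-\Lambda/2}\ge n^{-1/2}$, so it dominates the others. Each trial succeeds with conditional probability at least $\frac12\exp(-\Lambda+\delta\sqrt\Lambda/5)$. This bound multiplied by $N$ tends to infinity, so a.a.s.\ some trial succeeds.

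\emph{Step 3: the spanner.} After a successful trial, every vertex of $G-S$ reaches $a$ in $G-S$ by time $t-\eta$, and is reached from $a$ in $G-S$ after time $t+\eta$. Take spanning trees of $G-S$ witnessing these two facts. If $S=\emptyset$, they form a pivotal spanner.

Otherwise they have $n-4$ edges each, and we add the square. Regard temporal paths as carrying information. After the edge $ab$, both $a$ and $b$ hold the information of $V\setminus\{c,d\}$. Both $c$ and $d$ hold that of $\{c,d\}$, through the earlier edge $cd$. The edges $ac$ and $bd$ then give all information to $a,b,c,d$, and the second tree passes it from $a$ to the remaining vertices. This is a spanner with $2n-4$ edges.
\end{proof}

\subsection{Proofs of the main theorems}

Let $\Phi$ be the distribution function of $\mathcal N(0,96\zeta(3)/\pi^2)$.

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Take $\Lambda=2\log\log n$. By Lemmas~\ref{lem:lower}(iii) and~\ref{lem:upper} and by \eqref{eq:clt}, the probability that $G_{T(\alpha)}$ has an optimal spanner lies between $\Phi(\alpha-\delta)-o(1)$ and $\Phi(\alpha+\delta)+o(1)$, for every $\delta>0$. It therefore tends to $\Phi(\alpha)$. By \eqref{eq:T},
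\[
T(\alpha)=4\log n-4\log\log\log n+\log\frac{4\pi^4}9+\frac\alpha{\sqrt{2\log\log n}},
\]
which gives the stated limit law.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:piv}]
Take $\Lambda=L$. A pivotal spanner has a pivot edge. So Lemmas~\ref{lem:lower}(i) and~\ref{lem:upper}, with \eqref{eq:clt}, show that $G_{T(\alpha)}$ has a pivot edge with probability $\Phi(\alpha)+o(1)$, and that the same is true of a pivotal spanner. This proves both limit laws.

We always have $p_K\le\ppiv$ for $K\ge-3$. Conversely, by Theorem~\ref{th:structure} and Lemma~\ref{lem:lower}(ii), a.a.s.\ every spanner of $G_{T(\alpha)}$ with at most $2n+\eps L$ edges has a pivot edge. This includes such spanners of $G_t$ for every $t\le T(\alpha)$. If moreover $G_{T(\alpha)}$ has a pivot edge, it follows that $p_K=\ppiv$ for all $-3\le K\le\eps L$. Both conditions hold with probability $\Phi(\alpha)-o(1)$, and we let $\alpha\to\infty$.
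\end{proof}

\section{Concluding remarks and open questions}\label{sec:conclusion}

We have determined the size of the smallest spanner of an RSTG exactly from the time $\ppiv$ onwards, together with the limit laws of the two moments at which it drops to $2n-3$ and to $2n-4$. Both laws come from one calculation, in which only the number of candidate centers changes.

Our results do not give the size of the smallest spanner between the connectivity threshold and $\ppiv$. There we prove only that it exceeds $2n+\eps\log n$. It would be interesting to determine the excess over $2n$ up to a constant factor in this range, and in particular just before the first pivot edge appears. A related question is whether the hitting time statement of Theorem~\ref{th:piv} fails once $\eps$ is replaced by a large constant.

\end{document}
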